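# Gaussian-efficient nonasymptotic confidence sets for all Donsker classes and all smooth functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that observations take values in a space of bounded functions, share a conditional mean $\mu$, and obey a known bound on a conditional moment of order $p>2$ in each coordinate. For one coordinate, Ramdas and Martinez-Taboada recently showed that an interval can be valid at every sample size and still have the Gaussian limiting width. We prove that this holds throughout the range of the functional delta method. For any Borel map $\theta$, we construct a confidence ball for $\theta(\mu)$ that is valid at every sample size under martingale dependence. Its radius agrees to first order with the Gaussian radius, and hence the bootstrap radius, at every iid law where the central limit theorem holds and $\theta$ is Hadamard differentiable. The procedure is given no entropy bound, envelope, smoothness of the norm, or modulus of differentiability. The main tool is a Gaussian coupling whose error is computed from the data and vanishes at every Donsker law. We also construct a single confidence sequence whose images have the sharp iterated-logarithm width for all differentiable functionals at once. These results establish what is possible; their constants are not practical.

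## 1 Introduction

Much of large-sample inference takes two steps: a central limit theorem for an empirical process, followed by the delta method [1]. This route covers quantile processes, survival curves, copulas and Z-estimators, and it justifies the bootstrap. It gives no guarantee at any particular sample size. Concentration inequalities do give such guarantees, but they generally miss the Gaussian constant.

Ramdas and Martinez-Taboada [2] removed this trade-off for a scalar mean with more than two moments, and for a sub-Gaussian mean in fixed dimension. We ask whether that is special to finite-dimensional means, or whether finite-sample validity is free to first order wherever the two classical steps apply.

There are three obstacles. The usual vector martingale inequalities need a smooth norm [3], and the supremum norm is not smooth. A Donsker theorem comes with no rate. Hadamard differentiability has no rate either, and it holds only at one unknown point. A valid procedure therefore cannot assume that $n$ is large enough. We show that it can check this from the data.

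### 1.1 Model, validity, and efficiency

Let $T$ be a countable set and let $\mathbb B=\ell^\infty(T)$ carry the supremum norm. The observations $X_i\in\mathbb B$ have $\mathcal F_i$-measurable coordinates. For an unknown $\mu\in\mathbb B$ and known $p>2$ and $M$, assume that

$$
\mathbb E[X_i(t)\mid\mathcal F_{i-1}]=\mu(t),\qquad
\mathbb E[|X_i(t)-\mu(t)|^p\mid\mathcal F_{i-1}]\le M,\qquad t\in T. \tag{1.1}
$$

This is the scalar model of [2, Section 5], imposed on each coordinate. No moment of $\|X_i\|$ is assumed. After lowering $p$ and rescaling, we take $2<p\le3$ and $M=1$. Write $\xi_i=X_i-\mu$ and $S_n=\sum_{i\le n}\xi_i$.

The model includes empirical processes, where $T$ is a class of functions. It includes every separable Banach space, with $T$ a countable norming set. It also includes importance-weighted rewards of a class of policies in an adaptive experiment with stationary environment, assignment probabilities bounded below, and a known reward moment.

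Call an iid law satisfying (1.1) *Donsker* if $S_n/\sqrt n$ converges weakly in $\mathbb B$ to a tight Gaussian element $G$. Let $\gamma$ be the law of $G$. Its support $\mathbb B_0$ is a closed subspace.

The parameter is $\theta(\mu)$, where $\theta:\mathbb B\to\ell^\infty(T')$ and $T'$ is countable. A real parameter corresponds to a singleton $T'$. We call $\theta$ *differentiable* at the law if it is Hadamard differentiable at $\mu$ tangentially to $\mathbb B_0$. That is, for a continuous linear map $\dot\theta$ on $\mathbb B_0$,

$$
\frac{\theta(\mu+s_nh_n)-\theta(\mu)}{s_n}\to\dot\theta h
\quad\text{whenever } s_n\downarrow0,\ h_n\to h\in\mathbb B_0 .
$$

Fix $\alpha\in(0,1)$, and let $q_\theta$ be the $(1-\alpha)$-quantile of $\|\dot\theta G\|$. At a planned time we seek a radius $R_n$ such that

$$
\mathbb P\{\|\theta(\bar X_n)-\theta(\mu)\|\le R_n\}\ge1-\alpha,
\qquad \sqrt n\,R_n\to q_\theta\ \text{in probability}. \tag{1.2}
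$$

The first property must hold for every $n$ and every process in (1.1). The second must hold at every Donsker law at which $\theta$ is differentiable. For a real parameter, $q_\theta=\sigma_\theta z_{1-\alpha/2}$ with $\sigma_\theta^2=\operatorname{Var}(\dot\theta G)$. Under continuous monitoring the target is $\sigma_\theta a_n$, where $a_n=\sqrt{2\log\log n/n}$.

We assume that $\theta$ is Borel for the product $\sigma$-fields. Suprema of Borel functions over Borel sets are universally measurable, which suffices for the coverage proofs. Statements about $R_n$ are read in inner or outer probability.

### 1.2 Prior work on validity and efficiency beyond a single mean

Valid and Gaussian-efficient intervals are known for bounded scalar means [4–7], and for means and regression coefficients under a kurtosis bound [8]. The closest work is [2], which has martingale validity and unbounded data.

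For general function classes, the two properties have been obtained separately. Rademacher bounds [9] are valid under independence but do not have the Gaussian constant. Resampling bounds with sharper constants use Gaussian or symmetric data [10]. Empirical-Bernstein bounds under martingale dependence are available in smooth Banach spaces [11].

On the other side, the bootstrap is consistent for Donsker classes [12] and their differentiable functionals [1, Theorem 3.9.11], with no finite-sample guarantee. Quantitative Gaussian approximations depend on entropy, dimension or population quantities. This applies to suprema [13], to the recent bounds over rectangles [14, 15], and to Yurinskii couplings [16]. We know of no earlier result giving (1.2) for general Donsker classes or general differentiable functionals, even for bounded iid data.

Several ingredients are borrowed. Lemma 2.1 adapts the ghost-sample argument of Vapnik and Chervonenkis [17]. Lemma 3.1 is the guarded heat calculation of [2], which descends from Bolthausen [18], read as a total variation bound. Approximation by finite nets is classical [19]. The error accounting is related to alpha spending [20] and to the method of Berger and Boos [21].

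### 1.3 A brief summary of the construction

A net chosen from the data splits each observation into a finite-dimensional part and a residual. The first part is coupled with a Gaussian vector. The residual is bounded by comparing two consecutive blocks, which needs only a scalar martingale inequality.

Since the residual vanishes at an unknown rate, we try longer and longer pairs of blocks until a bound succeeds. Only the attempts actually made are charged to the error budget. Finally, we invert a test for $\mu$ that gives little slack to directions atypical for the Gaussian law. This removes the need to know how quickly $\theta$ linearizes.

### 1.4 Paper outline

Section 2 bounds the residual. Section 3 builds the coupling and derives efficient bands. Section 4 proves (1.2), and Section 5 gives the confidence sequence. The appendices prove two lemmas and treat functionals with restricted domains.

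## 2 A two-block inequality in every norm

### 2.1 Using the next block as a ghost sample

Let $\mathcal H$ be a family of functionals of the form $x\mapsto x(t)$ or $x\mapsto x(s)-x(t)$, and put $\|x\|_{\mathcal H}=\sup_{h\in\mathcal H}|h(x)|$. Take two consecutive blocks of length $b$, with means $Y$ and $Y'$. Let

$$
v=\sup_{h\in\mathcal H}\frac1b\sum_{i\in\text{second block}}h(X_i-Y')^2 .
$$

For $\lambda>0$ and $\beta\in(0,1)$, define the observable quantity

$$
\boxed{\ D=\|Y-Y'\|_{\mathcal H}+\frac{\log(1/\beta)}{b\lambda}
+\frac\lambda2\Big(v+\frac4{b\beta}\Big)+3\lambda^{p-1}.\ } \tag{2.1}
$$

**Lemma 2.1 (Two-block inequality).** *Assume (1.1), and let $\mathcal H,\lambda,\beta$ be chosen before the first block. Conditionally on the observations preceding that block, $\|Y-\mu\|_{\mathcal H}\le D$ with probability at least $1-2\beta$.*

*Proof.* Fix $e>0$. At the end of the first block, select the first $h\in\mathcal H\cup(-\mathcal H)$ with $h(Y-\mu)\ge\|Y-\mu\|_{\mathcal H}-e$. This choice depends on $\mu$, but it is used only in the proof.

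On the second block, $u_i=h(\xi_i)$ are martingale differences with conditional $p$th moments at most $2^p$. By [2, equation (5.2)], the process

$$
\exp\Big\{\lambda\sum u_i-\frac{\lambda^2}2\sum u_i^2-3^{(1-p)/2}2^p\,j\lambda^p\Big\},
$$

with sums over the first $j$ terms, is a test supermartingale. Here $3^{(1-p)/2}2^p<3$. Markov's inequality shows that, except with probability $\beta$,

$$
\bar u\le\frac{\log(1/\beta)}{b\lambda}+\frac\lambda2(v+\bar u^2)+3\lambda^{p-1}.
$$

Chebyshev's inequality gives $\bar u^2\le4/(b\beta)$ except with probability $\beta$. Now use $h(Y-\mu)=h(Y-Y')+\bar u$ and let $e\downarrow0$. ∎

Neither the size of $T$ nor the geometry of the norm enters. With $n=2b$ and $\mathcal H$ the coordinate maps, the lemma already gives the closed-form band

$$
\|\bar X_n-\mu\|\le D+\tfrac12\|Y-Y'\|. \tag{2.2}
$$

### 2.2 Donsker laws and data-driven nets

Put $\rho(s,t)^2=\mathbb E(\xi_1(s)-\xi_1(t))^2$, and let

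$$
U=\{t\mapsto\mathbb E[\xi_1(t)\phi]:\ \mathbb E\phi^2\le1\}.
$$

At a Donsker law, $U$ is a compact subset of $\mathbb B_0$, and the following standard facts hold.

- **(F1)** $(T,\rho)$ is totally bounded, and $G$ has uniformly $\rho$-continuous paths. For every $\delta_n\to0$, $\sup_{\rho(s,t)\le\delta_n}|S_n(s)-S_n(t)|=o_{\mathbb P}(\sqrt n)$. Also $\max_{j\le n}\|S_j\|=O_{\mathbb P}(\sqrt n)$ [1, Sections 1.5, 2.1 and 2.12].
- **(F2)** $n^{-1}\sum_{i\le n}(\xi_i(s)-\xi_i(t))^2\to\rho(s,t)^2$ uniformly in $s,t$, in probability. The convergence is almost sure if $\mathbb E\|\xi_1\|^2<\infty$ [1, Lemma 2.10.14, applied to the class of differences].
- **(F3)** If $\mathbb E\|\xi_1\|^2<\infty$, then almost surely the distance from $S_n/(na_n)$ to $U$ tends to zero, and every point of $U$ is a limit point [19].

We also need regularity of quantiles. Let $H$ be the distribution function of a continuous seminorm of $G$, and let $q$ be its $(1-\alpha)$-quantile. For some $c>0$,

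$$
H(q+x)\ge1-\alpha+cx,\qquad 0\le x\le1. \tag{2.3}
$$

This is immediate if $H(q)>1-\alpha$. Otherwise, $H$ is log-concave [22] and tends to one, so $H(q+1)>H(q)$. Concavity of $\log H$ on $[q,q+1]$ then gives (2.3). Consequently, under weak convergence to this seminorm of $G$, quantiles at levels tending to $1-\alpha$ converge to $q$.

To build a net of size $J$ from $k$ observations, let $\hat\rho(s,t)$ be the empirical standard deviation of $X_i(s)-X_i(t)$. Enumerate $T$ and let $t_1$ be its first element. Given $t_1,\dots,t_j$, put $r_j=\sup_t\min_{i\le j}\hat\rho(t,t_i)$. Let $t_{j+1}$ be the first point at $\hat\rho$-distance at least $r_j/2$ from all of them. Finally, let $\pi t=t_{j(t)}$ be the first nearest point to $t$ among $t_1,\dots,t_J$. The *residual class* consists of the functionals $x\mapsto x(t)-x(\pi t)$.

**Lemma 2.2 (Consistency of the net).** *At a Donsker law, $\sup_t\rho(t,\pi t)\to0$ in probability as $k,J\to\infty$. The convergence is almost sure if $\mathbb E\|\xi_1\|^2<\infty$.*

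*Proof.* By (F1)–(F3), $e=\sup|\hat\rho-\rho|$ tends to zero in the stated sense. Fix $\delta>0$. For large $J$, fewer than $J$ $\rho$-balls of radius $\delta$ cover $T$, so two net points lie in one ball. The net is $r_J/2$-separated under $\hat\rho$, and hence $r_J/2\le2\delta+e$. Thus $\sup_t\rho(t,\pi t)\le4\delta+3e$. ∎

## 3 A central limit theorem with an observable error

### 3.1 Completing a martingale to a Gaussian vector

The heat argument of [2] tracks the probability of one rejection region. It uses only boundedness of the indicator, so it can be applied to every Borel set. The proof of the resulting statement is in Appendix A.

**Lemma 3.1 (Gaussian completion).** *Let $u_1,\dots,u_N$ be martingale differences in $\mathbb R^J$, and put $Q=\sum u_iu_i^\top$. Let $\kappa>0$, let $A\succeq2\kappa I$ be fixed, and let $Z\sim N(0,I)$ be independent of the $u_i$. On an enlarged probability space there is $\zeta\sim N(0,A)$ such that*

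$$
\mathbb P\Big\{Q\preceq A-2\kappa I,\quad \zeta\ne\sum u_i+(A-Q)^{1/2}Z\Big\}
\le3\kappa^{-p/2}\sum\mathbb E|u_i|^p .
$$

### 3.2 The recipe

Put $\tau=(p-2)/(8p)$, and set

$$
k=\lfloor\sqrt n\rfloor,\qquad J=\lceil n^\tau\rceil,\qquad \kappa=n^{-\tau},\qquad
l_0=\lceil\log_2(16/\alpha)\rceil,
$$

$$
\epsilon_0=\sqrt{10\kappa\log(2Jn)},\qquad
\eta_0=3(J/\kappa)^{p/2}(n/2)^{1-p/2}+\frac{2J}{n\kappa}+\frac1n .
$$

Both $\epsilon_0$ and $\eta_0$ tend to zero. If $\eta_0>\alpha/4$, issue no certificate. Otherwise $n\ge288/\alpha^2$, and we proceed in three stages.

**Net and covariance.** Use the first $k$ observations to build a net of size $J$, with residual class $\mathcal H$. Let $\hat\Sigma$ be the empirical covariance of the net coordinates over the next $k$ observations. Let $\hat\gamma$ be the law of $t\mapsto\zeta_{j(t)}$, where $\zeta\sim N(0,\hat\Sigma+4\kappa I)$.

**Ladder.** Make attempts in the order $l=\lfloor\log_2n\rfloor,\dots,l_0$. Attempt $l$ takes the next two blocks of length $b_l=\lfloor n2^{-l}\rfloor$ and computes (2.1) with

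$$
\beta=2^{-l},\qquad \lambda=2^{l+1}\sqrt n\,\log(2^l)/b_l .
$$

It succeeds if $\sqrt n\,D\le2^{-l}$. Stop at the first success. Let $\hat l$ be the last attempt made and $Y$ the mean of its first block. Let $\nu$ be the number of observations used so far. We call these observations the pilot.

**Scoring.** There remain $N=n-\nu\ge n/2$ observations. Let $z$ be their mean and $\hat Q$ the empirical covariance of their net coordinates. The *certificate* is the event

$$
\mathcal E=\{\text{attempt }\hat l\text{ succeeded}\}\cap\{\|\hat Q-\hat\Sigma\|_{\rm op}\le\kappa\}.
$$

The estimator, coupling error and probability charge are

$$
\boxed{\ \tilde\mu(t)=z(\pi t)+Y(t)-Y(\pi t),\qquad
\epsilon=\epsilon_0+2^{-\hat l},\qquad
\eta=\eta_0+2^{2-\hat l}.\ } \tag{3.1}
$$

Note that $\eta\le\alpha/2$. The estimator takes its residual part from the pilot. This is what makes $\epsilon$ known before scoring, along with $\eta$, $N$ and $\hat\gamma$.

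Write $\mathcal W(\hat\gamma,\gamma)$ for the infimum, over couplings of these two laws, of the expected distance in norm.

**Theorem 3.2 (Certified Gaussian coupling).**

*(i) Under (1.1), on an enlarged probability space there is $\tilde G$, with conditional law $\hat\gamma$ given $\mathcal F_\nu$, such that*

$$
\mathbb P\big(\mathcal E\cap\{\|\sqrt N(\tilde\mu-\mu)-\tilde G\|>\epsilon\}\big)\le\mathbb E\eta. \tag{3.2}
$$

*(ii) At every Donsker law, $\mathbb P(\mathcal E)\to1$, and each of*

$$
\epsilon,\qquad \eta,\qquad \nu/n,\qquad \mathcal W(\hat\gamma,\gamma),\qquad \sqrt n\|\tilde\mu-\bar X_n\|
$$

*tends to zero in probability.*

*Proof.* Steps 1 and 2 use only (1.1). The remaining steps assume a Donsker law.

**Step 1: charge the attempts that are made.** Let $B$ be the event that the bound of Lemma 2.1 is false in some attempt that is made. Whether attempt $l$ is made is known before its blocks begin. Therefore

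$$
\mathbb P(B)\le\sum_l2^{1-l}\,\mathbb P(\text{attempt }l\text{ is made})\le\mathbb E\,2^{2-\hat l}. \tag{3.3}
$$

On $\mathcal E\setminus B$ we have $\sqrt N\|Y-\mu\|_{\mathcal H}\le2^{-\hat l}$.

**Step 2: couple the net coordinates.** Condition on $\mathcal F_\nu$, and restrict all vectors to the net. Apply Lemma 3.1 with $u_i=\xi_{\nu+i}/\sqrt N$ and $A=\hat\Sigma+4\kappa I$. By (1.1), $\sum\mathbb E|u_i|^p\le J^{p/2}N^{1-p/2}$.

Chebyshev's inequality gives $|z-\mu|^2\le\kappa$ except with probability $J/(N\kappa)$. Since $Q=\hat Q+(z-\mu)(z-\mu)^\top$, this bound and $\mathcal E$ imply

$$
2\kappa I\preceq A-Q\preceq5\kappa I .
$$

Given the data, a Gaussian union bound then yields $\|(A-Q)^{1/2}Z\|_\infty\le\epsilon_0$ except with probability $1/n$. Hence

$$
\mathbb P\big(\mathcal E\cap\{\|\sqrt N(z-\mu)-\zeta\|_\infty>\epsilon_0\}\mid\mathcal F_\nu\big)\le\eta_0 .
$$

Set $\tilde G(t)=\zeta_{j(t)}$. Adding the residual bound from Step 1 proves (3.2).

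**Step 3: the ladder stops early.** By Lemma 2.2, there are numbers $\delta_n\to0$ such that $\sup_t\rho(t,\pi t)\le\delta_n$ with probability tending to one.

Fix $l\ge l_0$. The blocks reserved for attempt $l$ have deterministic positions, with $b_l\asymp n$ and $\lambda\asymp n^{-1/2}$. Facts (F1) and (F2) give $\sqrt n\|Y-Y'\|_{\mathcal H}\to0$ and $v\to0$ in probability. Also $\sqrt n\,\lambda^{p-1}\to0$, because $p>2$. Thus

$$
\sqrt n\,D=2^{-l-1}+o_{\mathbb P}(1).
$$

With probability tending to one, either attempt $l$ or an earlier one succeeds. So $\hat l\to\infty$ in probability. It follows that $\epsilon$, $\eta$ and $\nu/n\le2k/n+2^{2-\hat l}$ tend to zero.

**Step 4: learn the covariance.** Let $\Sigma$ be the true covariance on the net. Conditionally on the relevant past, $\hat\Sigma$ and $\hat Q$ are each computed from at least $k$ iid observations.

The products $\xi(s)\xi(t)$ have absolute $(p/2)$th moments at most one. By the von Bahr–Esseen inequality [23], the error of each averaged product has absolute $(p/2)$th moment $O(k^{1-p/2})$. Sum over the $J^2$ entries, and bound the operator norm by the entrywise $\ell_{p/2}$ norm. Including the correction for centering, both estimators differ from $\Sigma$ by

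$$
O_{\mathbb P}\big(J^{4/p}k^{-(p-2)/p}+J/k\big)=O_{\mathbb P}(n^{-2\tau})=o_{\mathbb P}(\kappa).
$$

Together with Step 3, this proves $\mathbb P(\mathcal E)\to1$.

With probability tending to one, we also have $0\preceq A-\Sigma\preceq5\kappa I$. A draw from $N(0,A)$ is then $(G(t_j))_{j\le J}$ plus independent Gaussian noise with coordinate variances at most $5\kappa$. Hence, with probability tending to one,

$$
\mathcal W(\hat\gamma,\gamma)\le\mathbb E\sup_{\rho(s,t)\le\delta_n}|G(s)-G(t)|+\sqrt{10\kappa\log(2J)}\longrightarrow0 .
$$

**Step 5: compare with the sample mean.** By (3.1),

$$
\|\tilde\mu-\bar X_n\|\le\|z-\bar X_n\|+\|Y-\mu\|_{\mathcal H}+\|\bar X_n-\mu\|_{\mathcal H}.
$$

The last term is $o_{\mathbb P}(n^{-1/2})$ by (F1). So is the middle term, by Step 1, since (3.3) now tends to zero. Finally, $z-\bar X_n=(\nu S_n/n-S_\nu)/N$. The maximal bound in (F1) and $\nu=o_{\mathbb P}(n)$ make this $o_{\mathbb P}(n^{-1/2})$. ∎

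The Donsker condition cannot be weakened in (ii). If its conclusions hold for some tight law $\gamma$, then (3.2) forces $S_n/\sqrt n$ to converge weakly to $\gamma$.

### 3.3 Gaussian-efficient bands

Let $\hat q$ be the $(1-\alpha+\eta)$-quantile of the norm under $\hat\gamma$. On $\mathcal E$, report the band around $\bar X_n$ of radius

$$
\boxed{\ R_n=\|\bar X_n-\tilde\mu\|+\frac{\hat q+\epsilon}{\sqrt N}.\ } \tag{3.4}
$$

Otherwise set $R_n=\infty$.

**Corollary 3.3 (Every Donsker class).** *The radius (3.4) satisfies (1.2) with $\theta$ the identity.*

*Proof.* A miss requires the event in (3.2) or $\|\tilde G\|>\hat q$. Its probability is therefore at most $\mathbb E\eta+\mathbb E(\alpha-\eta)=\alpha$. The limit follows from Theorem 3.2(ii) and (2.3). ∎

The proofs are unchanged for levels $\alpha_n\to\alpha$. One may therefore spend a vanishing part of $\alpha$ on (2.2) and report the smaller radius, which is always finite.

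## 4 Every Hadamard-differentiable functional

Applying $\theta$ to a band preserves coverage but generally loses efficiency. Instead, we calibrate a separate test at each candidate $m\in\mathbb B$.

The difficulty is that differentiability controls $\theta$ only along compact sets of directions from $\mu$. Restricting the test to one compact set costs a fixed part of $\alpha$. Enlarging that set at a preset rate may outrun the linear approximation. We therefore grade directions by how typical they are.

### 4.1 A typicality score

For $g\in\mathbb B$ and integers $i\ge1$, put

$$
p_i(g)=\hat\gamma\{g':\|g'-g\|<1/i\},\qquad
w_i(g)=\hat\gamma\{g':p_i(g')\le p_i(g)\},
$$

$$
w(g)=\min\Big\{1,\ \inf_i2^iw_i(g)\Big\}.
$$

The following lemma is proved in Appendix A.

**Lemma 4.1 (Typical directions are compact).** *For every $\beta\in(0,1)$, $\hat\gamma\{w\le\beta\}\le\beta$. Suppose that a deterministic sequence of such laws satisfies $\mathcal W(\hat\gamma_n,\gamma)\to0$, and that the corresponding scores satisfy $w(g_n)>\beta$. Then $(g_n)$ has a subsequence converging to a point of $\mathbb B_0$.*

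### 4.2 The confidence set

Let $r$ be the $(1-\alpha)$-quantile, for $g\sim\hat\gamma$, of

$$
\sqrt k\,\|\theta(\bar X_k+g/\sqrt k)-\theta(\bar X_k)\| .
$$

This is a bootstrap radius computed from the pilot. Coverage will not depend on its accuracy. For each candidate $m$, define

$$
\Delta_m(g)=\sup_{\|h-g\|\le\epsilon}\sqrt N\,\|\theta(m+h/\sqrt N)-\theta(m)\|,
$$

$$
s_m=\inf\big\{s\ge0:\ \hat\gamma\{\Delta_m\le r+s\sqrt w\}\ge1-\alpha+\eta\big\}.
$$

The infimum is attained when it is finite. The acceptance region is

$$
\mathcal A_m=\begin{cases}
\{g:\Delta_m(g)\le r+s_m\sqrt{w(g)}\},& s_m\le1,\\
\{g:w(g)>\alpha/2\},& s_m>1.
\end{cases}
$$

In both cases $\hat\gamma(\mathcal A_m)\ge1-\alpha+\eta$, because $\eta\le\alpha/2$. On $\mathcal E$, report

$$
\boxed{\
\begin{aligned}
C_n&=\{m:\ \|\sqrt N(\tilde\mu-m)-g\|\le\epsilon\ \text{for some }g\in\mathcal A_m\},\\
R_n&=\max\Big\{r/\sqrt N,\ \sup_{m\in C_n}\|\theta(m)-\theta(\bar X_n)\|\Big\}.
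\end{aligned}\ } \tag{4.1}
$$

Otherwise take $C_n=\mathbb B$ and $R_n=\infty$.

**Theorem 4.2 (Nonasymptotic delta method).** *Let $\theta$ be any Borel map. For every $n$ and every process satisfying (1.1),*

$$
\mathbb P\{\|\theta(\bar X_n)-\theta(\mu)\|\le R_n\}\ge1-\alpha .
$$

*At every Donsker law at which $\theta$ is differentiable, $\sqrt n\,R_n\to q_\theta$ in probability.*

*Proof.* Step 1 proves coverage. Steps 2–4 prove the limit.

**Step 1: coverage.** The region $\mathcal A_\mu$ depends only on the pilot. Hence $\mathbb P(\tilde G\notin\mathcal A_\mu)\le\mathbb E(\alpha-\eta)$. Outside this event and the event in (3.2), we have $\mu\in C_n$. The two probabilities sum to at most $\alpha$.

**Step 2: reduce to deterministic sequences.** Fix $\delta>0$. By Theorem 3.2 and tightness, there are a compact $K\subset\mathbb B_0$ and numbers $e_n\to0$ such that, for large $n$, the following hold with probability at least $1-\delta$:

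- the certificate $\mathcal E$ is issued;
- the five quantities in Theorem 3.2(ii) are at most $e_n$;
- $\sqrt n(\bar X_n-\mu)$ and $\sqrt k(\bar X_k-\mu)$ are within $e_n$ of $K$.

It suffices to prove $\sqrt nR_n\to q_\theta$ along every sequence of such outcomes. Passing to a subsequence, assume that both vectors in the last item converge in $\mathbb B_0$. Let $h$ be the limit of the first. Then $\sqrt N(\tilde\mu-\mu)\to h$ as well, and differentiability gives

$$
\sqrt n\,\|\theta(\tilde\mu)-\theta(\bar X_n)\|\to0. \tag{4.2}
$$

Along a further subsequence, realize $G_n\sim\hat\gamma_n$ and $G\sim\gamma$ on one space with $G_n\to G$ almost surely. The statistic defining $r$, evaluated at $G_n$, converges to $\|\dot\theta G\|$. Thus $r\to q_\theta$ by (2.3).

**Step 3: nearby candidates need no slack.** Suppose that $\sqrt N(m_n-\mu)$ converges to a point of $\mathbb B_0$. We claim that $s_{m_n}\to0$.

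Since $\epsilon\to0$, differentiability and linearity give $\Delta_{m_n}(G_n)\to\|\dot\theta G\|$ almost surely. For $s\in(0,1]$ and $\beta\in(0,1)$, Lemma 4.1 gives

$$
\hat\gamma_n\{\Delta_{m_n}\le r+s\sqrt w\}\ge\hat\gamma_n\{\Delta_{m_n}\le r+s\sqrt\beta\}-\beta .
$$

By (2.3), the lower limit of the right side is at least $1-\alpha+cs\sqrt\beta/2-\beta$. This exceeds $1-\alpha$ for small $\beta$. Since $\eta\to0$, we eventually have $s_{m_n}\le s$, proving the claim.

**Step 4: bound every accepted candidate.** Take any $m_n\in C_n$, with witnesses $g_n\in\mathcal A_{m_n}$ as in (4.1). By definition,

$$
\sqrt N\,\|\theta(\tilde\mu)-\theta(m_n)\|\le\Delta_{m_n}(g_n). \tag{4.3}
$$

After passing to a subsequence, one of two cases holds.

If $w(g_n)\to0$, then eventually $g_n$ cannot belong to an acceptance region of the second kind. Hence $s_{m_n}\le1$, and $\Delta_{m_n}(g_n)\le r+\sqrt{w(g_n)}\to q_\theta$.

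Otherwise $w(g_n)>\beta$ for some fixed $\beta>0$. By Lemma 4.1, we may assume $g_n\to g\in\mathbb B_0$. Then $\sqrt N(m_n-\mu)\to h-g$, so Step 3 applies. Eventually $\Delta_{m_n}(g_n)\le r+s_{m_n}\to q_\theta$.

Combining these cases with (4.2) and (4.3) gives $\limsup\sqrt nR_n\le q_\theta$. The reverse bound follows from $R_n\ge r/\sqrt N$. ∎

The limit cannot be lowered. By the ordinary delta method, a radius converging to less than $q_\theta$ at this scale has limiting coverage below $1-\alpha$.

### 4.3 Distribution-free inference

For iid observations $\omega_i\in\mathbb R^d$, take $X_i(t)=\mathbf 1\{\omega_i\le t\}$ with $t\in\mathbb Q^d$. Then (1.1) holds automatically, $\mu$ is the distribution function, and every law is Donsker.

**Corollary 4.3 (Functionals of a distribution function).** *For every Borel $\theta$, there is a confidence ball around the plug-in estimate with coverage at least $1-\alpha$ for every $n$ and every distribution on $\mathbb R^d$. Its radius satisfies $\sqrt nR_n\to q_\theta$ in probability at every distribution where $\theta$ is differentiable.*

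Appendix B explains how to extend functionals that are initially defined on a subset of $\mathbb B$. There is no conflict with the Bahadur–Savage theorem [24]. The mean on the real line is not differentiable in this norm, so no width is promised for it.

## 5 One confidence sequence for all functionals

At the iterated-logarithm scale, dividing $\alpha$ among countably many constraints has no first-order cost. This lets one sequence of sets serve every functional. We use two families of constraints.

**Linear constraints.** Enumerate the nonzero finite rational combinations $\varphi_1,\varphi_2,\dots$ of coordinate maps. Each $\varphi_i(X)$ has a known conditional moment bound, by Minkowski's inequality. Theorem 5.2 of [2] supplies radii $r_{i,n}$ such that

$$
|\varphi_i(\bar X_n-\mu)|\le r_{i,n}\quad\text{for all }n
$$

with probability at least $1-\alpha2^{-i-1}$. At an iid law with $\sigma_i^2=\operatorname{Var}\varphi_i(X_1)>0$, it also gives $r_{i,n}/a_n\to\sigma_i$ almost surely.

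**Residual constraints.** For $l\ge1$, let $\pi_l$ be the net map of size $l$ built from the first $l$ observations, with residual class $\mathcal H_l$. For integers $c\ge1$ and $j\ge2$ with $b=2^j\ge l$, compute (2.1) on the blocks $(b,2b]$ and $(2b,3b]$. Use $\mathcal H=\mathcal H_l$ and

$$
\lambda=ca_b,\qquad \beta=\alpha2^{-l-c-2}j^{-2}.
$$

Call the result $D_{l,c,j}$, and let $Y_j$ be the first block mean. At time $n$, report

$$
\boxed{\ C_n^{\rm CS}=\Big\{m:\
\begin{array}{ll}
|\varphi_i(m-\bar X_n)|\le r_{i,n}&\text{for all }i,\\
\|m-Y_j\|_{\mathcal H_l}\le D_{l,c,j}&\text{for all such }l,c,j\text{ with }3\cdot2^j\le n
\end{array}\Big\}.\ }
$$

**Theorem 5.1 (Simultaneous iterated-logarithm efficiency).** *Under (1.1), $\mathbb P(\mu\in C_n^{\rm CS}\text{ for all }n)\ge1-\alpha$. At every Donsker law with $G\not\equiv0$ and $\mathbb E\|\xi_1\|^2<\infty$, almost surely*

$$
\sup_{m\in C_n^{\rm CS}}\operatorname{dist}\Big(\frac{m-\bar X_n}{a_n},\,U\Big)\to0. \tag{5.1}
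$$

*On one event of probability one, every differentiable $\theta$ satisfies*

$$
\limsup_{n\to\infty}\ \sup_{m\in C_n^{\rm CS}}\frac{\|\theta(m)-\theta(\bar X_n)\|}{a_n}
\le\sigma_\theta:=\max_{u\in U}\|\dot\theta u\|. \tag{5.2}
$$

*A supremum over the empty set is taken to be zero.*

*Proof.* **Step 1: coverage.** Each family has total error at most $\alpha/2$. For the second, use Lemma 2.1 and $\sum_{j\ge2}j^{-2}<1$.

**Step 2: control the residual.** Work on the event where all the almost-sure limits quoted above hold. Put $\delta_l=\sup_t\rho(t,\pi_lt)$, which tends to zero by Lemma 2.2. Fix $l$ and $c$. For each large $n$, take $b=2^j$ with $3b\le n<6b$. Below, $C$ denotes an absolute constant.

Every $u\in U$ has $\|u\|_{\mathcal H_l}\le\delta_l$. By (F3), both block means and $\bar X_n$ are within $(C\delta_l+o(1))a_n$ of $\mu$ in this seminorm. By (F2), $v\le3\delta_l^2+o(1)$. Since $ba_b^2\sim2\log j$,

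$$
\frac{\log(1/\beta)}{b\lambda}\sim\frac{a_b}{c},\qquad
\frac{2\lambda}{b\beta}+3\lambda^{p-1}=o(a_b).
$$

Substitution in (2.1) yields

$$
\limsup_n\ \sup_{m\in C_n^{\rm CS}}\frac{\|m-\bar X_n\|_{\mathcal H_l}}{a_n}
\le C\big(\delta_l+c^{-1}+c\delta_l^2\big). \tag{5.3}
$$

The right side can be made arbitrarily small by choosing first $c$ and then $l$.

**Step 3: identify the limit points.** Take any $m_n\in C_n^{\rm CS}$ and put $g_n=(m_n-\bar X_n)/a_n$. The linear constraints give $\limsup|\varphi_i(g_n)|\le\sigma_i$ whenever $\sigma_i>0$. The same holds when $\sigma_i=0$: write $\varphi_i$ as the average of $\varphi_i\pm e\varphi$, where $\varphi$ is a coordinate of positive variance, and let the rational number $e$ decrease to zero.

Thus each coordinate of $g_n$ is bounded. By (5.3), the sequence is relatively compact in $\mathbb B$. Any limit $g$ satisfies $|\varphi(g)|\le\|\varphi(\xi_1)\|_{L^2}$ for all finite rational combinations $\varphi$, and hence for all real ones. The Riesz representation theorem gives $g\in U$. This proves (5.1).

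**Step 4: apply a functional.** By (F3) and (5.1), every subsequence has a further subsequence on which $(\bar X_n-\mu)/a_n\to h\in U$ and $g_n\to g\in U$. Along it,

$$
\frac{\theta(m_n)-\theta(\bar X_n)}{a_n}\to\dot\theta(h+g)-\dot\theta h=\dot\theta g .
$$

This proves (5.2). The exceptional null set did not involve $\theta$. ∎

By (F3), $\limsup\|\theta(\bar X_n)-\theta(\mu)\|/a_n=\sigma_\theta$ almost surely. No valid sequence centered at the plug-in estimate can therefore have a smaller constant. For real $\theta$, this $\sigma_\theta$ is the standard deviation from Section 1.1. Because the sets do not depend on $\theta$, the functional may be chosen after seeing the data, with no loss of coverage or first-order width.

## 6 Conclusion

Given a known coordinatewise moment bound of order above two, the hypotheses of the functional delta method already suffice for Gaussian efficiency with finite-sample coverage. Coverage holds whether or not those hypotheses are true, and it allows martingale dependence.

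The generality has costs. The fixed-time limit holds in probability, whereas the finite-dimensional limits in [2] are almost sure. Efficiency is proved only for iid sampling and comes with no rate. The certificate needs very large samples, and (4.1) involves optimization over $\mathbb B$. We report no experiments. Practical versions for particular classes and functionals remain to be developed.

## Appendix A Proofs of the two auxiliary lemmas

### A.1 Gaussian completion

*Proof of Lemma 3.1.* Start at $(V_0,x_0)=(A,0)$. At step $i$, move from $(V,x)$ to $(V-u_iu_i^\top,x+u_i)$ if the new matrix is at least $\kappa I$. Otherwise keep the old state permanently. Also stop after any move that leaves $V\not\succeq2\kappa I$. On $\{Q\preceq A-2\kappa I\}$ every move is made, so $(V_N,x_N)=(A-Q,\sum u_i)$.

For Borel $f:\mathbb R^J\to[0,1]$, put $F(V,x)=\mathbb Ef(x+V^{1/2}Z)$. Write $y=|u|/\sqrt\kappa$. For $V\succeq\kappa I$, differentiation of the Gaussian density and Cauchy–Schwarz give

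$$
|\partial_u^jF|\le\sqrt{j!}\,y^j,\qquad
\frac{d}{ds}F(V-suu^\top,x)=-\tfrac12\partial_u^2F(V-suu^\top,x).
$$

Consider a state that has not stopped. If $y\le1$, the move is made and all intermediate matrices are at least $\kappa I$. Expand first in $V$ and then in $x$. The second-order terms cancel, leaving

$$
|F(V-uu^\top,x+u)-F(V,x)-\partial_uF(V,x)|
\le\frac{\sqrt{24}}8y^4+\Big(\frac{\sqrt6}6+\frac{\sqrt6}2\Big)y^3\le3y^p .
$$

If $y>1$, the change in $F$ differs from $\partial_uF$ by at most $1+y\le2y^p$, whether or not the move is made. The linear term has conditional mean zero, and stopped states contribute nothing. Summing gives

$$
|\mathbb Ef(x_N+V_N^{1/2}Z)-F(A,0)|\le3\kappa^{-p/2}\sum\mathbb E|u_i|^p .
$$

Since $f$ is arbitrary, this bounds the total variation distance from $x_N+V_N^{1/2}Z$ to $N(0,A)$. A maximal coupling completes the proof. ∎

### A.2 Typical directions

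*Proof of Lemma 4.1.* Each $w_i$ is a distribution function evaluated at its own variable, so $\hat\gamma\{w_i\le x\}\le x$. For $\beta'>\beta$, a union bound gives $\hat\gamma\{w\le\beta\}\le\sum_i\beta'2^{-i}=\beta'$. Let $\beta'\downarrow\beta$.

For the second claim, fix $i$. Choose finitely many open balls of radius $1/(2i)$, centered in $\mathbb B_0$, whose union $O$ has $\gamma(O)>1-\beta2^{-i}$. Each ball has $\gamma$-measure greater than some $c>0$. By weak convergence, these strict inequalities also hold for $\hat\gamma_n$ when $n$ is large.

Every $g\in O$ then has $p_i(g)>c$. If $p_i(g_n)\le c$, we would have $w_i(g_n)\le\hat\gamma_n(O^c)<\beta2^{-i}$, contradicting $w(g_n)>\beta$. So $p_i(g_n)>c$.

Next choose finitely many open balls of radius $1/i$, centered in $\mathbb B_0$, whose union has $\gamma$-measure greater than $1-c$. For large $n$, the ball of radius $1/i$ around $g_n$ must meet this union. Thus $g_n$ is eventually within $2/i$ of a fixed finite subset of $\mathbb B_0$. As $i$ is arbitrary, $(g_n)$ is totally bounded and all its limit points lie in $\mathbb B_0$. ∎

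## Appendix B Functionals with a restricted domain

Suppose that $\theta$ is defined on a set $\mathbb D\subset\mathbb B$ containing $\mu$ and all sample means, and is differentiable along sequences that stay in $\mathbb D$. Let $\Pi:\mathbb B\to\mathbb D$ be Borel, with $\|\Pi x-x\|\le C\operatorname{dist}(x,\mathbb D)$.

For $h\in\mathbb B_0$, weak convergence shows that each ball around $h$ contains $\sqrt n(\bar X_n-\mu)$ with positive probability for all large $n$. Taking $n=\lceil s^{-2}\rceil$ gives $\operatorname{dist}(\mu+sh,\mathbb D)=o(s)$ as $s\downarrow0$. Hence $\Pi(\mu+s_nh_n)=\mu+s_nh_n+o(s_n)$ whenever $h_n\to h$. So $\theta\circ\Pi$ extends $\theta$ with the same derivative, and our theorems apply to it.

For nondecreasing $[0,1]$-valued functions on $\mathbb Q$, take $\Pi$ to be the running supremum truncated to $[0,1]$. For a closed separable $\mathbb D$, map each $x\notin\mathbb D$ to the first point of a dense sequence within $2\operatorname{dist}(x,\mathbb D)$, and fix the points of $\mathbb D$. Both choices have $C=2$.
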